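\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Dd}{\mathcal D}
\newcommand{\G}{\mathrm G_2}
\newcommand{\g}{\mathfrak g}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[CR-twistor spaces for arbitrary connections]{CR-twistor spaces of $\G$- and $\Spin(7)$-structures for arbitrary connections}
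\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fiorenza and L\^e proved that the CR-twistor space of a $\G$- or $\Spin(7)$-structure, built with the Levi-Civita connection, is integrable only for flat torsion-free structures. We let the connection vary and determine all linear connections for which it is integrable. On a simply connected 7-manifold the resulting CR-structures correspond to the conformal immersions into $S^8$. On an 8-manifold they come from great 8-spheres in the octonionic Hopf fibration. In dimension 7 we also treat nonlinear connections: wherever the Weyl tensor is not of a very degenerate type, the only further examples are spacelike hypersurfaces of Minkowski space. It follows that no connection of any kind makes the twistor space of a non-flat torsion-free $\G$-manifold integrable, whereas every homotopy 7-sphere has an integrable CR-twistor space. No computer algebra is used.
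\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations and prior works}

An $r$-fold vector cross product (VCP) on a Euclidean space of dimension $m$ is an alternating $r$-linear map $\chi$ whose value on orthonormal vectors is a unit vector orthogonal to them. The two exceptional cases of the Brown--Gray classification \cite{BG} are $(r,m)=(2,7)$ and $(3,8)$. On a manifold they are the $\G$- and $\Spin(7)$-structures. Following Calabi \cite{Calabi}, Gray \cite{Gray} observed that a VCP descends to hypersurfaces. In particular a hypersurface of $\R^8$ with unit normal $\nu$ inherits the $\G$-structure $X\times Y=\chi(\nu,X,Y)$.

The twistor CR-manifolds of LeBrun \cite{LeBrun} and Rossi \cite{Rossi} led Verbitsky \cite{Verbitsky} to define an almost CR-structure on the unit sphere bundle of a $\G$-manifold. Fiorenza and L\^e \cite{FL} extended the construction to all VCPs and corrected Verbitsky's integrability criterion. They split integrability into two conditions. In the exceptional cases they proved, with computer algebra, that the first holds exactly for metrics of constant curvature and the second exactly for parallel VCPs. So only flat torsion-free structures have an integrable twistor space.

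All of this concerns the Levi-Civita connection. Other twistor spaces have long been studied for general connections, starting with O'Brian and Rawnsley \cite{OR}. Pantilie showed that the CR-structure on the bundle of \emph{all} null $r$-planes, $r\geq2$, is integrable exactly in the conformally flat case \cite{P1}, and he studied twistor spaces of $\G$-manifolds whose fibre is a 5-dimensional quadric \cite{P2}. We ask which connections make the twistor space of \cite{Verbitsky,FL} integrable.

\subsection{Main results}

Let $(M,g,\chi)$ be a connected manifold with a VCP of type $(2,7)$ or $(3,8)$. Let $\pi\colon\GG\to M$ be the bundle of oriented $(r-1)$-planes and $E\subset\pi^*TM$ the tautological bundle. At $v\in\GG$, the formula $Jz=\chi(v\wedge z)$ defines a complex structure on the 6-dimensional space $E_v^\perp$.

\begin{definition}
A \emph{lift} is a smooth distribution $B\subset T\GG$ which $d\pi$ maps isomorphically onto $E^\perp$. We transport $J$ to $B$, and call $B$ \emph{integrable} if $[B^{1,0},B^{1,0}]\subset B^{1,0}$. Every Ehresmann connection on $\GG\to M$ induces a lift, and all lifts arise in this way. A lift is \emph{linear} if it is induced by a linear connection on $TM$, and \emph{metric} if this connection can be chosen to preserve $g$.
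\end{definition}

The CR-twistor space of \cite{FL} is the lift induced by the Levi-Civita connection $\nabla$. All the notions just defined are conformally invariant: if a connection preserves $g$, then adding $df\otimes\mathrm{Id}$ gives one that preserves $e^{2f}g$ and induces the same lift.

We describe $\chi$ by a unit spinor field $\psi$; see \cite{LM,ACFH}. In dimension 7 the spinor bundle $\Sp$ has real rank 8, and
\begin{equation}\label{eq:spin7}
X\cdot Y\cdot\psi=-(X\times Y)\cdot\psi-\la X,Y\ra\psi,\qquad \nabla_X\psi=\tfrac12\,TX\cdot\psi .
\end{equation}
The second equation defines the intrinsic torsion $T\in\mathrm{End}(TM)$. In dimension 8, a nonzero half-spinor $\psi$ defines a VCP $\chi_\psi$ by
\begin{equation}\label{eq:spin8}
\chi_\psi(a,b,c)\cdot\psi=a\cdot b\cdot c\cdot\psi\qquad(a,b,c\text{ orthonormal}).
\end{equation}
Every 3-fold VCP is $\pm\chi_\psi$ with $\psi\in\Sp^+$, for a suitable orientation. The sign only conjugates the CR-structure, so we assume $\chi=\chi_\psi$.

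For a symmetric 2-tensor $k$ put
\begin{align*}
(k\wedge k)(X,Y,Z,U)&=k(Y,Z)k(X,U)-k(X,Z)k(Y,U),\\
d^\nabla k(X,Y,Z)&=(\nabla_Xk)(Y,Z)-(\nabla_Yk)(X,Z).
\end{align*}
A subscript $0$ denotes the totally trace-free part, and $W=R_0$ is the Weyl tensor.

\begin{definition}
(1) A \emph{Gauss--Codazzi tensor} is a complex trace-free symmetric 2-tensor field $k$ with $W=(k\wedge k)_0$ and $(d^\nabla k)_0=0$.

(2) $M_*$ is the open set of points at which $W$ is \emph{not} of the form $(h\wedge h)_0$ with $h$ real symmetric of rank at most 2.

(3) A VCP on an open subset of $\R^8$ is of \emph{Hopf type} if it equals $\chi_\psi$ for a nowhere vanishing $\Sp^+$-valued function $\psi$ such that the vectors $(\psi(x),x\cdot\psi(x))$ span a 9-dimensional subspace of $\Sp^+\oplus\Sp^-=\R^{16}$.
\end{definition}

The subspaces $\{(a,x\cdot a):a\in\Sp^+\}$ cut out the fibres of the octonionic Hopf fibration $S^{15}\to S^8$. So (3) describes a local section of this fibration which lies in a great 8-sphere.

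\begin{theorem}[Main Theorem]\label{thm:main}
Let $(r,m)=(2,7)$.
\begin{enumerate}
\item The integrable linear lifts are in bijection with the real Gauss--Codazzi tensors $h$. The lift corresponding to $h$ is induced by
\begin{equation}\label{eq:conn}
\nabla^h_XY=\nabla_XY+\tfrac12(T-h)(X\times Y)+\tfrac12\big((T+h)X\big)\times Y .
\end{equation}
If $M$ is simply connected, they are in bijection with the co-oriented conformal immersions $M\to S^8$ modulo M\"obius transformations.
\item There is at most one integrable metric lift. It exists if and only if $(M,g,\chi)$ is locally conformal to a hypersurface of $\R^8$ with the $\G$-structure induced by a constant VCP.
\item Suppose that some lift, linear or not, is integrable. Then at every point $W=\pm(h\wedge h)_0$ for some real symmetric $h$. Each component of $M_*$ is locally conformal either to a hypersurface of $\R^8$ or to a spacelike hypersurface of $\R^{7,1}$. It carries exactly two integrable lifts, which are linear in the first case and nonlinear in the second. Conversely, every $\G$-structure compatible with the metric of a co-oriented hypersurface of either kind has an integrable lift.
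\end{enumerate}
Let $(r,m)=(3,8)$.
\begin{enumerate}
\setcounter{enumi}{3}
\item There is at most one integrable linear lift. It exists if and only if $(M,g,\chi)$ is locally conformal to a VCP of Hopf type.
\item There is an integrable metric lift if and only if $(M,g,\chi)$ is locally conformal to a constant VCP on $\R^8$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item A non-flat torsion-free $\G$-manifold has no integrable lift at all. A non-flat torsion-free $\Spin(7)$-manifold has no integrable linear lift.
\item A simply connected 7-manifold carries a $\G$-structure with an integrable linear lift if and only if it is stably parallelizable. The lift can then be chosen metric. This applies to all homotopy 7-spheres.
\end{enumerate}
\end{corollary}

\begin{remark}
The first assertion shows that the claim of \cite{Verbitsky} cannot be restored by any choice of horizontal distribution. We also reprove by hand the two computer-assisted parts (3) and (7) of the main theorem of \cite{FL}; see Proposition \ref{prop:LC}. The restriction to $M_*$ in Theorem \ref{thm:main}(3) is the analogue of the hypothesis of Cartan's conformal rigidity theorem \cite{Cartan}, which excludes a principal curvature of multiplicity at least $m-2$. The two cases that we do not settle are stated in Section \ref{sec:final}.
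\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:reform} rewrites the horizontal part of the integrability condition for an arbitrary lift and treats the Levi-Civita connection. In Section \ref{sec:seven} we show that in dimension 7 the remaining part is a Gauss--Codazzi system on null planes, and we prove Theorem \ref{thm:main}(1--2). Section \ref{sec:nonlinear} solves the Gauss equation along a single fibre, which gives Theorem \ref{thm:main}(3). Section \ref{sec:eight} deals with dimension 8, and Section \ref{sec:final} contains examples and open questions.

\subsection{Notation and conventions}
\

$\bullet$ Tensors, including $g=\la\,,\ra$, are extended complex linearly. We write $R(X,Y,Z,U)=\la R(X,Y)Z,U\ra$. A subspace is \emph{null} if $g$ vanishes on it. Clifford multiplication satisfies $X\cdot X=-\la X,X\ra$.

$\bullet$ $L\subset E^\perp\otimes\C$ is the $+i$-eigenbundle of $J$. Its fibres $L_v$ are null 3-planes, and $L^\perp=L\oplus(E\otimes\C)$.

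$\bullet$ In dimension 7, $\GG$ is the unit sphere bundle and $J=v\times{}$. In dimension 8, fix a unit vector $e$. Then $\chi(e,\cdot,\cdot)$ is a 2-fold VCP on $e^\perp$, and its plane $L_v$ is $L_{e\wedge v}$.

$\bullet$ On $\R^7$ we use the 3-form $e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}$.

\section{A reformulation of the integrability conditions}\label{sec:reform}

\subsection{Null planes and spinors}

Let $V=\R^7$ and let $Q\subset\PP(\Sp\otimes\C)$ be the 6-dimensional quadric $\la s,s\ra=0$. Sending $s$ to $L_s=\{X:X\cdot s=0\}$ identifies $Q$ with the variety of null 3-planes in $V\otimes\C$. By \eqref{eq:spin7}, $L_v$ annihilates $\psi+iv\cdot\psi$. So the planes $L_v$ form the sphere
\[
\Sigma_\psi=\{[\psi+iv\cdot\psi]:v\in S^6\}\subset Q .
\]
The affine part $\la s,\psi\ra\neq0$ of $Q$ is the complexification of $\Sigma_\psi$. In particular $\Sigma_\psi$ is Zariski dense in $Q$.

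\begin{lemma}\label{lem:null}
\begin{enumerate}
\item In dimension 7 or 8, consider a 2-form, a symmetric 2-tensor, a 3-tensor which is skew in its first two arguments and has zero cyclic sum, or an algebraic curvature tensor. It vanishes on all null 2-planes if and only if its trace-free part is zero, and then it vanishes on all null subspaces. In dimension 7 it suffices that it vanish on every $L_v$.
\item If $F\in\mathrm{End}(\R^7)$ and $\la FX,\bar Y\ra=0$ for all $v$ and all $X,Y\in L_v$, then $F=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Trace terms vanish on null subspaces. The trace-free tensors of each kind form an irreducible $\mathrm{SO}(m,\C)$-module. If $a,c$ span a null plane, this module contains $a\wedge c$, $a\otimes a$, $(a\wedge c)\otimes a$ or $(a\wedge c)^{\otimes2}$ respectively, which is nonzero on the conjugate plane. The last assertion follows from Zariski density.

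(2) The hypothesis says that $\la FX,Y\ra+\la FJX,JY\ra=0$ on $v^\perp$. Given orthonormal $X,Z$, take $v=X\times Z$, so that $JX=Z$. The choice $Y=X$ gives $\la FX,X\ra=-\la FZ,Z\ra$. Applied to three orthonormal vectors, this shows that $F$ is skew. The choice $Y=Z$ then gives $\la FX,Z\ra=0$.
\end{proof}

\begin{lemma}\label{lem:cliff}
Let $V\subset\R^8$ have dimension at least 7 and let $\tau$ be a nonzero half-spinor. Suppose that a 2-form $F$ and a linear spinor-valued map $H$ on $V$ satisfy $F(X,Y)\tau=X\cdot H(Y)-Y\cdot H(X)$. Then $F=0$ and $H=0$.
\end{lemma}

\begin{proof}
If $X,Y$ span a null plane, multiplication by $X\cdot Y$ gives $F(X,Y)\,X\cdot Y\cdot\tau=0$. The variety of null planes is irreducible, and the bivectors $X\wedge Y$ span $\Lambda^2V\otimes\C$. So $X\cdot Y\cdot\tau\ne0$ generically, and $F=0$. For an orthonormal basis, $e_a\cdot H(e_c)=e_c\cdot H(e_a)$ now gives $e_c\cdot H(e_c)=-e_a\cdot H(e_a)$ for all $a\ne c$. Hence $H=0$.
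\end{proof}

\begin{lemma}\label{lem:twistor}
Let $N\subset\R^8$ be a submanifold of dimension 7 or 8. Let $\psi\colon N\to\Sp^+\setminus0$ satisfy $d\psi(X)=\alpha(X)\psi+X\cdot\eta$ for a 1-form $\alpha$ and a function $\eta\colon N\to\Sp^-$. Then locally a M\"obius transformation carries $\chi_\psi$, along $N$, to a constant VCP.
\end{lemma}

\begin{proof}
Put $\Dd=d-\alpha$. Differentiating the equation gives $d\alpha(X,Y)\psi=X\cdot\Dd_Y\eta-Y\cdot\Dd_X\eta$. By Lemma \ref{lem:cliff}, $d\alpha=0$ and $\Dd\eta=0$. After rescaling $\psi$ we may assume that $\alpha=0$, so $\eta$ is constant and $\psi=\psi_0+x\cdot\eta$. If $\eta=0$ we are done. Otherwise $\psi=x\cdot\eta$ after a translation. The reflection $\rho_x$ in $x^\perp$ satisfies $x^{-1}\cdot a\cdot x=-\rho_x(a)$, so by \eqref{eq:spin8} it carries $\chi_{x\cdot\eta}$ to $\chi_\eta$. Finally, $|x|^{-2}\rho_x$ is the differential of the inversion in the unit sphere.
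\end{proof}

\subsection{The horizontal condition}

Let $D$ be the pullback of $\nabla$ to $\GG$, acting on vectors and spinors. Given a lift $B$ and $X\in E^\perp$, write $\tilde X\in B$ for the vector over $X$, and $D_X=D_{\tilde X}$. The lift is encoded by the real tensor
\[
b_e(X,Y)=\la D_Xe,Y\ra,\qquad e\in E,\quad X,Y\in E^\perp ,
\]
and each such tensor comes from exactly one lift. The connection $\nabla+C$ has $b_e(X,Y)=-\la C(X)e,Y\ra$. Thus a lift is linear exactly when $b$ is the restriction of a trilinear form on $TM$.

We say that $B$ satisfies the \emph{horizontal condition} if $d\pi[B^{1,0},B^{1,0}]\subset L$. This is necessary for integrability. The vertical part of a bracket of horizontal fields is given by the curvature. So if a linear connection with curvature $R'$ induces a lift satisfying the horizontal condition, that lift is integrable if and only if
\begin{equation}\label{eq:vert}
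\la R'(X,Y)e,Z\ra=0\qquad(X,Y\in L,\ e\in E,\ Z\in E^\perp).
\end{equation}

In dimension 8 we write $w=e_1-ie_2$ for an oriented orthonormal basis $e_1,e_2$ of $E$. We define skew endomorphisms $t_X$ by $(t_XY)\cdot\psi=Y\cdot\nabla_X\psi$.

\begin{proposition}\label{prop:hor}
The horizontal condition is equivalent to the following two conditions, for all $X,Y\in L$ and $e\in E$:
\begin{align*}
\text{\rm(H1)}\quad&b_e(X,Y)=b_e(Y,X);\\
\text{\rm(H2)}\quad&b_v(X,\bar Y)=i\la TX,\bar Y\ra\ \text{ if }m=7,\qquad
b_w(X,\bar Y)=-\la t_Xw,\bar Y\ra\ \text{ if }m=8 .
\end{align*}
More precisely, {\rm(H1)} says that $d\pi[\tilde X,\tilde Y]\perp E$, and {\rm(H2)} says that $d\pi[\tilde X,\tilde Y]\perp L$. Condition {\rm(H2)} is also equivalent to $\la D_XY,Z\ra=0$ for all sections $X,Y,Z$ of $L$.
\end{proposition}

\begin{proof}
Since $\nabla$ is torsion-free, $d\pi[\tilde X,\tilde Y]=D_XY-D_YX$. Its product with $e$ is $b_e(Y,X)-b_e(X,Y)$. The tensor $\la D_XY,Z\ra$ on $L$ is skew in $Y,Z$, so it is symmetric in $X,Y$ only if it vanishes. It remains to compute it.

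Put $s_0=\psi+iv\cdot\psi$ if $m=7$, and $s_0=\psi+ie_1\cdot e_2\cdot\psi$ if $m=8$. Then $L\cdot s_0=0$, $\bar L\cdot\bar s_0=0$ and $2\psi=s_0+\bar s_0$. For $u\in L\oplus\bar L$, the Clifford relations therefore give
\begin{equation}\label{eq:detect}
Z\cdot Y\cdot u\cdot\psi=0\ \text{ for all }Y,Z\in L\quad\Longleftrightarrow\quad u\in\bar L .
\end{equation}
Let $s=s_0$ if $m=7$, and $s=e_1\cdot s_0=w\cdot\psi$ if $m=8$. Differentiating $Y\cdot s=0$ and multiplying by $Z$, we get
\begin{equation}\label{eq:Ds}
2\la DY,Z\ra s=Z\cdot Y\cdot Ds\qquad(Y,Z\text{ sections of }L).
\end{equation}
If $m=7$, then \eqref{eq:spin7} gives $D_Xs\equiv\big((TX)^L+iD_Xv\big)\cdot\psi$ modulo $s$, where $(TX)^L$ is the $L$-component. If $m=8$, then $D_Xs=(D_Xw+t_Xw)\cdot\psi$, and $D_Xw+t_Xw$ lies in $w^\perp=\C w\oplus L\oplus\bar L$. In both cases \eqref{eq:detect} gives (H2).
\end{proof}

In dimension 8 we also note that, for every vector $U$ and every $Y\in L$,
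\begin{equation}\label{eq:tw}
\la t_Uw,Y\ra=\la w\cdot\nabla_U\psi,Y\cdot\psi\ra=\la\nabla_U\psi,Y\cdot w\cdot\psi\ra=0 .
\end{equation}

\subsection{The Levi-Civita connection}

Here $b=0$, so (H1) holds. The first integrability condition of \cite{FL} is \eqref{eq:vert} with $R'=R$, and the second is (H2).

\begin{proposition}[Fiorenza--L\^e \cite{FL}]\label{prop:LC}
For the Levi-Civita lift, \eqref{eq:vert} holds if and only if $g$ has constant curvature, and {\rm(H2)} holds if and only if $\nabla\psi=0$.
\end{proposition}

\begin{proof}
Both ``if'' statements are clear. Assume (H2). For $m=7$, Lemma \ref{lem:null}(2) gives $T=0$. For $m=8$, adding the conjugate of \eqref{eq:tw} to (H2) gives $\la t_Xe_1,\bar Y\ra=0$. Lemma \ref{lem:null}(2), applied on $e_1^\perp$, shows that $t_Xe_1=0$ whenever $X\perp e_1$. Hence $\nabla\psi=0$.

Assume \eqref{eq:vert} with $m=7$. Fix $v$ and $X,Y,Z,U\in L_v$, and consider the function $\Phi(\gamma)=R(\gamma X,\gamma Y,\gamma Z,\gamma U)$ on $\G$. The centre of the stabilizer $\mathrm{SU}(3)$ of $v$ defines a $\mathbb Z_3$-grading $\g_2\otimes\C=\g_{-1}\oplus\mathfrak{sl}_3\oplus\g_1$. The subspace $\g_{-1}$ maps $L_v$ into $\C v$, and it generates $\g_2\otimes\C$. By \eqref{eq:vert} and the symmetries of $R$, the left invariant vector fields in $\g_{-1}$ annihilate $\Phi$. So $\Phi$ is constant. The centre of $\mathrm{SU}(3)$ multiplies $\Phi(1)$ by nontrivial cube roots of unity, so $\Phi=0$. Lemma \ref{lem:null}(1) gives $W=0$. In terms of the Schouten tensor $\mathsf P$, condition \eqref{eq:vert} now reads $\la\mathsf PY,v\ra X=\la\mathsf PX,v\ra Y$. So every $v$ is an eigenvector of $\mathsf P$, and $R$ has constant sectional curvature at each point.

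If $m=8$, this argument applies to the restriction of $R$ to each hyperplane, and any two 2-planes lie in a common hyperplane. Schur's lemma completes the proof in both cases.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(1--2)}\label{sec:seven}

In this section and the next, $m=7$. Since $b$ is real, it is determined by the values $b_v(X,Y)$ and $b_v(X,\bar Y)$ with $X,Y\in L$. By Proposition \ref{prop:hor}, the lifts satisfying the horizontal condition are therefore in bijection with the smooth sections
\[
\sigma=i\,b_v|_{L\times L}
\]
of $\Sym^2L^*$ over $\GG$. For such a lift,
\begin{equation}\label{eq:gaussformula}
D_XY=D'_XY+i\sigma(X,Y)v\quad\text{with }D'_XY\in L,\qquad \la D_Xv,Y\ra=-i\sigma(X,Y).
\end{equation}
If $g$ is replaced by $e^{2f}g$, then $\sigma$ becomes $e^f\sigma$, just like the trace-free second fundamental form of a hypersurface. For a complex symmetric 2-tensor $k$ on $M$, let $B_k$ be the lift with $\sigma=k|_L$. It determines, and depends only on, the trace-free part of $k$.

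\subsection{The Gauss--Codazzi equations}

\begin{proposition}\label{prop:GC}
Every integrable lift satisfies $W|_L=\sigma\wedge\sigma$. For trace-free $k$, the lift $B_k$ is integrable if and only if $k$ is a Gauss--Codazzi tensor.
\end{proposition}

\begin{proof}
Let $X,Y,Z,U$ be sections of $L$ and put $N=D'_XY-D'_YX$. Integrability means that the vertical vector $\zeta=[\tilde X,\tilde Y]-\tilde N\in v^\perp\otimes\C$ always vanishes.

We claim that $\zeta=0$ as soon as $D_\zeta Z\in L$ for all $Z$. Indeed, $\la D_\zeta Z,v\ra=-\la Z,\zeta\ra$, so $\zeta\in L$. Moreover $D_\zeta s=i\zeta\cdot\psi$, so \eqref{eq:Ds} and \eqref{eq:detect} give $\zeta\in\bar L$.

Now $D_\zeta Z=D_XD_YZ-D_YD_XZ-D_NZ-R(X,Y)Z$. By \eqref{eq:gaussformula},
\[
\la D_\zeta Z,U\ra=(\sigma\wedge\sigma-R)(X,Y,Z,U).
\]
This proves the first claim, as $R|_L=W|_L$. If $\sigma=k|_L$, then
\begin{multline*}
\tilde X\,k(Y,Z)=(\nabla_Xk)(Y,Z)+k(D'_XY,Z)+k(Y,D'_XZ)\\+ik(X,Y)k(v,Z)+ik(X,Z)k(Y,v),
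\end{multline*}
and we obtain
\[
\la D_\zeta Z,v\ra=i\,d^\nabla k(X,Y,Z)+(k\wedge k-R)(X,Y,Z,v).
\]
By Lemma \ref{lem:null}(1), the first expression vanishes identically exactly when $W=(k\wedge k)_0$. In that case $k\wedge k-R$ consists of trace terms, which vanish on $(X,Y,Z,v)$. The second expression then vanishes identically exactly when $(d^\nabla k)_0=0$.
\end{proof}

The next statement is the conformal Bonnet theorem; see \cite[Theorem 11.4]{BC} for the Riemannian case. We recall the proof, since we need both signatures.

\begin{proposition}\label{prop:bonnet}
Let $M$ be simply connected. Real Gauss--Codazzi tensors are exactly the trace-free second fundamental forms of co-oriented conformal immersions $M\to S^8$, and they determine the immersion up to a M\"obius transformation. Locally, imaginary Gauss--Codazzi tensors are exactly $i$ times the trace-free second fundamental forms of spacelike conformal immersions into $\R^{7,1}$.
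\end{proposition}

\begin{proof}
Write $k=h$, $\varepsilon=1$, or $k=ih$, $\varepsilon=-1$, with $h$ real. On the bundle $TM\oplus\R\nu\oplus\R p\oplus\R n$ extend $g$ by $\la\nu,\nu\ra=\varepsilon$ and $\la p,n\ra=1$, all other new products being zero. For a symmetric $\mathsf P$ and a 1-form $\beta$, consider the metric connection
\begin{gather*}
\Dd_XY=\nabla_XY+\varepsilon h(X,Y)\nu-\la\mathsf PX,Y\ra p-\la X,Y\ra n,\\
\Dd_X\nu=-hX+\beta(X)p,\qquad \Dd_Xp=X,\qquad \Dd_Xn=\mathsf PX-\varepsilon\beta(X)\nu .
\end{gather*}
Its curvature $\Omega$ kills $p$. The $TM$- and $\nu$-components of $\Omega(X,Y)Z$ are $R-\varepsilon\,h\wedge h$ and $\varepsilon\,d^\nabla h$, plus arbitrary trace terms given by $\mathsf P$ and $\beta$. So they vanish for some, necessarily unique, $\mathsf P$ and $\beta$ if and only if $k$ is a Gauss--Codazzi tensor.

In that case $\Omega=p\wedge\vartheta$, where $\vartheta$ is a 2-form with values in $TM\oplus\R\nu$. The Bianchi identity gives $\sum_{\rm cyc}X\wedge\vartheta(Y,Z)=0$. Since $\dim M\geq4$, contracting this identity gives $\vartheta=0$. In a parallel trivialization, $p$ is then an isometric map into the null cone of $\R^{9,1}$ or $\R^{8,2}$. Its projectivization is the required immersion.

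Conversely, a co-oriented conformal immersion has an isometric lift $p$ to the null cone. It determines a unit vector $\nu\perp p,dp$ for which $h$ is trace-free, and then it determines $n$. This frame obeys equations of the above form, which gives both necessity and uniqueness.
\end{proof}

\subsection{Linear lifts}

Put $P_\pm=\frac12(T\pm h)$. The connection \eqref{eq:conn} has
\begin{equation}\label{eq:bh}
b_v(X,Y)=\la P_-(v\times X)+v\times P_+X,Y\ra .
\end{equation}
For $X,Y\in L$ this gives $b_v(X,\bar Y)=i\la TX,\bar Y\ra$ and $b_v(X,Y)=-ih(X,Y)$. Hence $\nabla^h$ induces $B_h$.

\begin{proposition}\label{prop:linear}
The linear lifts satisfying the horizontal condition are exactly the $B_h$ with $h$ real.
\end{proposition}

\begin{proof}
Subtract from the trilinear form of such a lift that of $B_0$. By (H1) and (H2), the difference $b$ is symmetric on $v^\perp$ and satisfies
\begin{equation}\label{eq:anti}
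b_v(X,X)+b_v(v\times X,v\times X)=0\qquad(|v|=1,\ X\perp v).
\end{equation}
Only $b_v|_{v^\perp}$ matters. So we may symmetrize $b_v$, and then make it trace-free by adding $\theta\otimes v^\flat+v^\flat\otimes\theta$ for a suitable covector $\theta$. Thus $b$ lies in
\[
V\otimes\Sym^2_0V=\mathbf7\oplus\mathbf{14}\oplus\mathbf{27}\oplus\mathbf{64}\oplus\mathbf{77},
\]
a sum of distinct irreducible $\G$-modules \cite[\S4.4]{DGK}. The solutions of \eqref{eq:anti} form a submodule. It contains the summand $\mathbf{27}$, which consists of the tensors $b_v=\frac12[v\times{},h]$ given by \eqref{eq:bh}. It remains to find a non-solution in the complexification of each other summand. Put $a=e^2+ie^3$ and $c=e^4-ie^5$.

\begin{itemize}
\item In $\mathbf7$, take $b_v=\theta\otimes v^\flat+v^\flat\otimes\theta-\frac27\theta(v)g$. It fails \eqref{eq:anti} when $\theta(v)\neq0$.
\item In $\mathbf{14}$, take $b_v=\xi\circ(v\times{})+(v\times{})\circ\xi$ with $0\neq\xi\in\g_2$. If $\xi v=0$, this is a nonzero endomorphism of $v^\perp$ commuting with $J$, so \eqref{eq:anti} fails.
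\item In $\mathbf{77}$, take $b_v(X,X)=a(v)a(X)^2$. It fails for $v=e_2$, $X=e_3$.
\item For a suitable choice of positive roots, $a$ and $a\wedge c$ are highest weight vectors of $\mathbf7$ and $\g_2$. Hence $b_v(X,X)=a(v)a(X)c(X)-c(v)a(X)^2$ lies in their Cartan product $\mathbf{64}$. It fails for $v=e_4$, $X=e_2$.\qedhere
\end{itemize}
\end{proof}

Theorem \ref{thm:main}(1) follows from Propositions \ref{prop:GC}, \ref{prop:bonnet} and \ref{prop:linear}.

\subsection{Metric lifts}

\begin{lemma}\label{lem:metric}
If $B_h$ is metric, then $P_-=\lambda\,\mathrm{Id}+\alpha\times{}$ for a function $\lambda$ and a vector field $\alpha$.
\end{lemma}

\begin{proof}
For orthonormal $v,X,Y$, a metric lift has $b_v(X,Y)=-b_Y(X,v)$. The second term of \eqref{eq:bh} has this symmetry, so the first has it too. Therefore $\la P_-(v\times X),v\ra$ is independent of the unit vector $v\perp X$. As a function of $X$ it is linear on each hyperplane, so it equals $\la\alpha,X\ra$ for some $\alpha$. This means that
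\[
P_-^tv\times v=\alpha-\la\alpha,v\ra v=(v\times\alpha)\times v .
\]
So $P_-^tv-v\times\alpha$ is proportional to $v$ for all $v$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By Lemma \ref{lem:metric}, $h$ is the trace-free symmetric part of $T$. This gives uniqueness.

Consider a hypersurface $M\subset\R^8$ with unit normal $\nu$ and shape operator $h=-d\nu$. The operators $I_X=\nu\cdot X$ make $\Sp^\pm$ into the two irreducible Clifford modules of $TM$, with spin connection $d+\frac12I_{hX}$. After a reflection of $\R^8$ if necessary, any $\G$-structure compatible with the metric is locally given by a unit spinor $\psi\colon M\to\Sp^+$. By \eqref{eq:spin7} and \eqref{eq:spin8},
\begin{equation}\label{eq:ambient}
X\times Y=\chi_\psi(\nu,X,Y),\qquad d\psi(X)=I_{P_-X}\psi .
\end{equation}

If $\psi$ is constant, then $P_-=0$. So $\nabla^h=\nabla+(hX)\times{}$ is metric, and $B_h$ is integrable. If $M$ is only locally conformal to such hypersurfaces, the local lifts agree by uniqueness. The local metric connections inducing them can be glued with a partition of unity.

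Conversely, let an integrable metric lift be given. By part (1) and conformal invariance, we may assume locally that $M\subset\R^8$ and that the lift is $B_h$, with $h$ the shape operator. Lemma \ref{lem:metric}, \eqref{eq:ambient} and \eqref{eq:spin7} give
\[
d\psi(X)=\la\alpha,X\ra\psi+X\cdot(\alpha\cdot\psi-\lambda\,\nu\cdot\psi).
\]
Now apply Lemma \ref{lem:twistor}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(3)}\label{sec:nonlinear}

\subsection{The Gauss equation along one fibre}

Fix $x\in M$, and put $V=T_xM$ and $\Sigma=\Sigma_\psi\subset Q$. The bundle $L$ extends to the tautological bundle on $Q$, and $\det L^*=\Oo(2)$. On $\Sigma$ the bundle $\Oo(1)$ is trivial and $L\cong(TS^6,J)$, so $c_1(L)=c_2(L)=0$ and $c_3(L)\neq0$.

Let $\Nn$ be the variety of null 2-planes $K$. Its Picard group is generated by $\Oo(1)=\det K^*$. The spinors annihilated by $K$ form a 2-plane $\Sp_K$ with $\det\Sp_K^*=\Oo(1)$, and $\PP(\Sp_K)$ is the line $\{s:K\subset L_s\}\subset Q$. The Borel--Weil theorem \cite{Bott} gives
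\begin{equation}\label{eq:BW}
\begin{gathered}
H^0(Q,\Sym^2L^*)=H^0(\Nn,\Sym^2K^*)=\Sym^2_0V\otimes\C,\\
H^0(Q,\Lambda^2L^*)=H^0(\Nn,\Oo(1))=\Lambda^2V\otimes\C,\\
H^0(Q,\Sym^2L^*(-j))=H^0(Q,\Lambda^2L^*(-j))=0\quad(j>0).
\end{gathered}
\end{equation}

As in \cite{P2}, the Weyl tensor defines a section $W(K)=W(X,Y,Y,X)$ of $\Oo(2)$ over $\Nn$. It also defines a quadratic form $W_L$ on $\Lambda^2L$, holomorphic on $Q$, with $\det W_L\in H^0(Q,\Oo(8))$. In terms of $3\times3$ matrices, the Gauss equation of Proposition \ref{prop:GC} reads
\begin{equation}\label{eq:adj}
\adj\sigma=W_L\quad\text{on }\Sigma .
\end{equation}
It implies $\det W_L=(\det\sigma)^2$ and $\adj W_L=(\det\sigma)\,\sigma$.

\begin{proposition}\label{prop:fibre}
Let $W$ be a real Weyl tensor and $\sigma$ a smooth solution of \eqref{eq:adj}.
\begin{enumerate}
\item If $\det W_L\not\equiv0$, then $\sigma=k|_L$ for a trace-free symmetric $k$ which is real or imaginary. Up to sign, $k$ is determined by $W$.
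\item If $\det W_L\equiv0$, then $W=(h\wedge h)_0$ with $h$ real of rank at most 2.
\end{enumerate}
\end{proposition}

Since $Q$ is a complexification of $\Sigma$, the Taylor series at $s\in\Sigma$ of a smooth function on $\Sigma$ is an element of the completion $\hat\Oo_s\cong\C[[z_1,\dots,z_6]]$ of the algebraic local ring $\Oo_s$ of $Q$. We use the standard facts that $\hat\Oo_s$ is factorial and faithfully flat over $\Oo_s$, and that reduced subvarieties stay reduced in it \cite{Matsumura}. We also need a special case of a Chern class formula of Harris and Tu \cite{HT}.

\begin{lemma}\label{lem:chern}
Every continuous section of $\Sym^2L^*$ over $S^6$ has rank at most 1 somewhere.
\end{lemma}

\begin{proof}
Let $\xi$ be the tautological line bundle on $\PP(L^*)\to S^6$. Put $y=c_1(\xi^*)$ and $c_3=c_3(L^*)$. Then $y^3=-c_3$ and $c(\Sym^2L^*)=1+7c_3$. A section of rank at least 2 everywhere would give a nowhere vanishing section of the rank 5 bundle $\Sym^2L^*/\xi^2$. The total Chern class of this bundle is $(1+7c_3)/(1-2y)$. Its top Chern class is therefore $32y^5+28c_3y^2=-4c_3y^2\ne0$.
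\end{proof}

\subsection{The nondegenerate case}

\begin{proof}[Proof of Proposition \ref{prop:fibre}(1)]
\emph{Step 1: $\sigma$ is algebraic.} At every $s\in\Sigma$, $\det W_L$ is a square in $\hat\Oo_s$. So every irreducible factor of $\det W_L$ which vanishes somewhere on $\Sigma$ has even exponent. Write
\[
\det W_L=q^2f,\qquad d=\deg q\le4,
\]
where $f$ has no zero on $\Sigma$ and every irreducible factor of $q$ has one. Choose a smooth square root $\sqrt f$ on $\Sigma$. In $\hat\Oo_s$ we have $\det\sigma=\pm q\sqrt f$, so $q$ divides $\adj W_L$ in $\hat\Oo_s$, hence in $\Oo_s$. Every component of $\{q=0\}$ meets $\Sigma$. Therefore $F=q^{-1}\adj W_L$ is a regular section of $\Sym^2L^*(4-d)$ on $Q$, and
\begin{equation}\label{eq:F}
\det F=f^2q,\qquad \adj F=fW_L .
\end{equation}
At each point of $\Sigma$, the Taylor series of $\sigma$ is $\pm$ that of $F/\sqrt f$. The latter is nonzero, so the sign is locally constant. Thus $\sigma=\pm F/\sqrt f$ on $\Sigma$. If $d=4$, then $f$ is constant, and \eqref{eq:BW} gives $\sigma=k|_L$.

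\emph{Step 2: $d\le2$ is impossible.} Complex conjugation of spinors preserves $\Sigma$ and the divisor of $\det W_L$. So we may take $q$ to be a real polynomial. By \eqref{eq:F}, at a point where $f\ne0$ and $F$ has rank at most 1, both $q$ and its differential along $Q$ vanish.

For $d=0$ there is no such point. For $d=1$ there is none either, because a real hyperplane is not tangent to $Q$. For $d=2$, write $q(s)=\la As,s\ra$ with $A$ real, symmetric and not scalar. Such a point is then an eigenvector of $A$. Choose a unit spinor $\psi'$ which is not an eigenvector of $A$, and is so close to $\psi$ that $f\neq0$ on $\Sigma_{\psi'}$. No point of $\Sigma_{\psi'}$ is an eigenvector, since its real part $\psi'$ would be one.

In each case $F$ has rank at least 2 along a whole sphere $\Sigma_{\psi'}$. This contradicts Lemma \ref{lem:chern}.

\emph{Step 3: $d=3$.} Now $F$ is a section of $\Sym^2L^*(1)$ and $f$ is quadratic. For $K\in\Nn$, restriction gives a linear map $\Xi_K\colon\Sp_K\to\Sym^2K^*$, $s\mapsto F(s)|_K$. By \eqref{eq:F},
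\begin{equation}\label{eq:Xi}
\det\Xi_K(s)=f(s)\,W(K).
\end{equation}
The divisor $\{W(K)=0\}$ is reduced. Otherwise $W(K)=\omega(K)^2$ for a 2-form $\omega$, and $W_L$ would have rank at most 1. On this divisor the image of $\Xi_K$ is a linear space of degenerate binary quadratic forms, so it has dimension at most 1.

The Jacobian of two binary forms identifies $\Lambda^2\Sym^2K^*$ with $\Sym^2K^*(1)$. Thus $\Lambda^2\Xi$ is a section of $\Sym^2K^*(2)$ which is divisible by $W(K)$. By \eqref{eq:BW}, $\Lambda^2\Xi_K=W(K)\,k'|_K$ for some $k'\in\Sym^2_0V\otimes\C$.

The Jacobian of two binary quadratic forms is orthogonal to both of them for the polarization of $\det$. So $k'|_K$ is orthogonal to $F(s)|_K$ for generic, hence for all, pairs $K\subset L_s$. In a basis of $L_s$ in which $F(s)$ is the identity, this says that $k'|_{L_s}=\operatorname{tr}(k'|_{L_s})\,\mathrm{Id}$, that is, $k'|_{L_s}=0$. Such a basis exists for generic $s$. Hence $k'=0$, and $\Xi_K$ has rank at most 1 for every $K$.

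For generic $K$, \eqref{eq:Xi} is not identically zero in $s$. Then $\Xi_K(s)$ is a linear function of $s$ times a nondegenerate form, so $f(s)=0$ implies $F(s)|_K=0$. Let $\Delta$ be a component of $\{f=0\}$. The pairs $(s,K)$ with $s\in\Delta$ and $K\subset L_s$ form an irreducible variety. It maps onto $\Nn$, because every line meets $\Delta$. Hence $F$ vanishes on $\Delta$. So $F$ is divisible by the product of the distinct irreducible factors of $f$. By \eqref{eq:BW}, this product is a linear form $\ell$, and $F=\ell\,k''|_L$ with $k''\in\Sym^2_0V\otimes\C$. Then $f$ is a constant multiple of $\ell^2$, and again $\sigma=k|_L$.

\emph{Step 4: reality.} A nondegenerate symmetric $3\times3$ matrix is determined up to sign by its adjugate. So $W$ determines $k$ up to sign. Since $W$ is real, $\bar k$ is a solution too, and $\bar k=\pm k$.
\end{proof}

\subsection{The degenerate case}

\begin{proof}[Proof of Proposition \ref{prop:fibre}(2)]
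Assume $W\neq0$. An adjugate never has rank 2. So $W_L$ has rank at most 1 on $\Sigma$, hence on $Q$. Its image spans a saturated subsheaf $\Oo(j)\subset\Lambda^2L^*$. Thus $W_L=\phi\,\omega\otimes\omega$ with $\omega\in H^0(\Lambda^2L^*(-j))$ and $\phi\in H^0(\Oo(2j))$. By \eqref{eq:BW}, $j=0$. We may therefore write $W_L=\omega_L\otimes\omega_L$, where $\omega_L$ is the restriction of a 2-form $\omega$. This form is real or imaginary, because $W$ is real.

If $\omega$ is decomposable, then $W(K)=\pm(\theta\wedge\theta')(K)^2$ with $\theta,\theta'$ real. Lemma \ref{lem:null}(1) then gives the claim with $h=\theta\otimes\theta\pm\theta'\otimes\theta'$. So suppose that $\omega$ is not decomposable. We derive a contradiction.

\emph{Step 1: the zero set $Z\subset Q$ of $\omega_L$ has a component of codimension 3 which meets $\Sigma$.} Choose a basis $u_j,\bar u_j,v_0$, $1\le j\le3$, in which the only nonzero products are $\la u_j,\bar u_j\ra=\la v_0,v_0\ra=1$, and $\omega$ has only the components $\omega(u_j,\bar u_j)=a_j$. At most one $a_j$ is zero. The planes spanned by
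\[
X_j=u_j+z_jv_0+\sum_l\big(z_{jl}-\tfrac12z_jz_l\big)\bar u_l,\qquad z_{jl}=-z_{lj},
\]
form a chart of $Q$. The eight charts obtained by exchanging some of the $u_j$ with $\bar u_j$ cover $Q$, and each exchange changes the sign of $a_j$. We have
\[
\omega(X_j,X_l)=-(a_j+a_l)z_{jl}-\tfrac12(a_j-a_l)z_jz_l .
\]

Suppose that the $a_j^2$ are not all equal. Then in each chart at most one sum $a_j+a_l$ vanishes, and the corresponding equation is $z_jz_l=0$. Each of the other equations determines its variable $z_{jl}$. So $Z$ has pure codimension 3. It meets $\Sigma$ because $c_3(\Lambda^2L^*)\ne0$ there.

Suppose that the $a_j^2$ are all equal, and use a chart with $a_1=a_2=a_3$. In it, $Z$ is given by $z_{jl}=0$. If $s_0$ is the spinor of the origin, these are the points $[s_0+u\cdot s_0]$ with $u\in\mathrm{span}(\bar u_j)$. So $Z$ has a component which is a linear $\PP^3\subset Q$. A null 4-plane in $\Sp\otimes\C$ is the $(1,0)$-space of an orthogonal complex structure $I$ on $\Sp$. It contains $\psi-iI\psi$, which represents a point of $\Sigma$.

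\emph{Step 2.} Let $s\in\Sigma$ lie on such a component. Localize $\hat\Oo_s$ at a minimal prime of this component. In the resulting regular local ring of dimension 3, the three entries $\omega_1,\omega_2,\omega_3$ of $\omega_L$ form a regular sequence. Let $\mathfrak a$ be the ideal they generate.

The Taylor series of $\sigma$ is a symmetric matrix over this ring with $\adj\sigma=(\omega_j\omega_l)$. Hence $\det\sigma=0$ and $\sum_l\sigma_{jl}\omega_l=0$. All relations of a regular sequence are Koszul relations, so $\sigma_{jl}=\sum_nc_{jln}\omega_n$ with $c_{jln}$ skew in $l,n$. The module $\mathfrak a/\mathfrak a^2$ is free on the $\omega_n$ over the quotient by $\mathfrak a$. So modulo $\mathfrak a$, $c_{jln}$ is also symmetric in $j,l$, and therefore zero. Thus $\sigma$ has entries in $\mathfrak a^2$, and $\omega_1^2\in\mathfrak a^4$. This is impossible for a regular sequence.
\end{proof}

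\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
By Proposition \ref{prop:GC}, Proposition \ref{prop:fibre} applies at every point. With Lemma \ref{lem:null}(1) it gives $W=\pm(h\wedge h)_0$.

Over $M_*$ the lift is $B_k$. The tensor $k$ is smooth, because $k\mapsto k|_L$ is linear and injective on trace-free tensors. It is nowhere zero, so on each component of $M_*$ it is either real or imaginary. It is a Gauss--Codazzi tensor by Proposition \ref{prop:GC}, and Proposition \ref{prop:bonnet} provides the immersions. As $W$ determines $k$ up to sign, the integrable lifts over the component are $B_k$ and $B_{-k}$. By Proposition \ref{prop:linear}, they are linear exactly when $k$ is real. The converse follows from Propositions \ref{prop:GC} and \ref{prop:bonnet}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(4--5)}\label{sec:eight}

\subsection{A projective structure attached to a $\Spin(7)$-structure}

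Let $m=8$, and define a torsion-free connection $\nabla^*$ by $\nabla^*_XY=\nabla_XY+t_XY+t_YX$. Equivalently,
\begin{equation}\label{eq:star}
(\nabla^*_XY)\cdot\psi=(\nabla_XY)\cdot\psi+Y\cdot\nabla_X\psi+X\cdot\nabla_Y\psi .
\end{equation}
Let $B^*$ be the lift induced by the connection dual to $\nabla^*$ with respect to $g$. It has
\begin{equation}\label{eq:bstar}
b_e(X,Y)=\la e,t_XY+t_YX\ra .
\end{equation}

\begin{proposition}\label{prop:proj}
$B^*$ is the only linear lift satisfying the horizontal condition. It is integrable if and only if $\nabla^*$ is projectively flat.
\end{proposition}

\begin{proof}
The tensor \eqref{eq:bstar} satisfies (H1), and it satisfies (H2) by \eqref{eq:tw}. Let $b$ be the difference of two trilinear forms satisfying (H1) and (H2). For a unit vector $e$, the skew part of $b_e|_{e^\perp}$ vanishes on every $L_{e\wedge v}$. So $b_e|_{e^\perp}$ is symmetric, by Lemma \ref{lem:null}(1). Then $b_{e_1}(X,\bar Y)$ and $b_{e_2}(X,\bar Y)$ are Hermitian forms on $L$, and $b_{e_1}(X,\bar Y)=ib_{e_2}(X,\bar Y)$ by (H2). Hence both vanish. Lemma \ref{lem:null}(2) gives $b_e|_{e^\perp}=0$, which proves uniqueness.

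Let $R^*$ be the curvature of $\nabla^*$. For $B^*$, condition \eqref{eq:vert} reads
\[
\la R^*(X,Y)Z,e\ra=0\qquad(X,Y\in L,\ Z\in E^\perp,\ e\in E).
\]
If $\nabla^*$ is projectively flat, then $R^*(X,Y)Z\in\mathrm{span}(X,Y,Z)$, so this holds.

Conversely, assume the condition and fix $e$. By Lemma \ref{lem:null}(1), the tensor $\la R^*(X,Y)Z,e\ra$ on $e^\perp$ equals $\theta(X)\la Y,Z\ra-\theta(Y)\la X,Z\ra$ for some $\theta$. Taking $X,Y\in L$ with $\la X,\bar Y\ra=0$, and $Z=\bar Y$, gives $\theta=0$. Since $e$ is arbitrary, $R^*(X,Y)Z\in\mathrm{span}(X,Y,Z)$ for all $X,Y,Z$.

The curvature tensors with this property form a $\mathrm{GL}(8,\R)$-submodule. It contains all trace terms, but not the trace-free tensor $(e^1\wedge e^2)\otimes e^1\otimes e_3$. The projective Weyl tensors form an irreducible module, so the projective Weyl tensor of $\nabla^*$ vanishes. By Weyl's theorem \cite{Weyl}, $\nabla^*$ is projectively flat.
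\end{proof}

\subsection{The Hopf fibration}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
Uniqueness is contained in Proposition \ref{prop:proj}. Because of uniqueness, existence is a local and conformally invariant question.

Let $\chi_\psi$ be of Hopf type, with $\Psi=(\psi,x\cdot\psi)$ spanning the 9-dimensional space $U$. The map $x\mapsto[\Psi(x)]\in\PP(U)$ has a smooth left inverse, so it is a local diffeomorphism. Rescale $\psi$ locally so that $\Psi$ takes values in an affine hyperplane of $U$. Along a straight line in this hyperplane, $\psi''=0$ and $(x\cdot\psi)''=0$. Hence $x''\cdot\psi+2x'\cdot\psi'=0$. By \eqref{eq:star}, applied to $\psi/|\psi|$, the vector $\nabla^*_{x'}x'$ is proportional to $x'$. So $\nabla^*$ is projectively flat, and $B^*$ is integrable.

Conversely, let $\nabla^*$ be projectively flat. Choose local coordinates $y^a$, with coordinate fields $X_a$, and a 1-form $\Upsilon$ such that $\nabla^*_{X_a}X_b=\Upsilon_aX_b+\Upsilon_bX_a$. For the spinor connection $\Dd=\nabla-\Upsilon$, equation \eqref{eq:star} becomes
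\begin{equation}\label{eq:key}
\Dd_a(X_b\cdot\psi)+X_a\cdot\Dd_b\psi=0 .
\end{equation}
Apply $\Dd_c$ and skew-symmetrize in $a$ and $c$. If $R^\Sp$ is the spinor curvature and $H_b(X_a)=\Dd_a\Dd_b\psi$, the result is
\begin{equation}\label{eq:key2}
\big(R^\Sp(X,Y)-d\Upsilon(X,Y)\big)(X_b\cdot\psi)=X\cdot H_b(Y)-Y\cdot H_b(X).
\end{equation}

Let $X,Y$ span a null plane. The spinors $X_b\cdot\psi$ span $\Sp^-$, so the operator $X\cdot Y\cdot\big(R^\Sp(X,Y)-d\Upsilon(X,Y)\big)$ vanishes on $\Sp^-$. Apply it to $X\cdot Y\cdot\tau$ with $\tau\in\Sp^-$, and use $[R^\Sp(X,Y),Z\cdot{}]=(R(X,Y)Z)\cdot{}$. This gives $\la R(X,Y)X,Y\ra\,X\cdot Y\cdot\tau=0$. Hence $W=0$ by Lemma \ref{lem:null}(1).

By conformal invariance we may now assume that $M$ is an open subset of Euclidean $\R^8$, and repeat the computation for this metric. Then $R^\Sp=0$, and Lemma \ref{lem:cliff} applied to \eqref{eq:key2} gives $d\Upsilon=0$ and $H_b=0$. Write $\Upsilon=du$ and $\hat\psi=e^{-u}\psi$. Then $\partial_a\partial_b\hat\psi=0$, and by \eqref{eq:key},
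\[
\partial_a\partial_b(x\cdot\hat\psi)=\partial_a(X_b\cdot\hat\psi)+X_a\cdot\partial_b\hat\psi=0 .
\]
So $(\hat\psi,x\cdot\hat\psi)$ is an affine function of $y$, and its values span at most 9 dimensions. They span at least 9, since its projectivization is an immersion. Thus $\chi$ is of Hopf type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(5)]
For a constant VCP the Levi-Civita lift is integrable. Such local lifts agree by uniqueness, and the metric connections inducing them can be glued.

Conversely, let $B^*$ be integrable and metric. By part (4) we may assume that $g$ is Euclidean. On orthonormal triples, $b_e(X,Y)$ is symmetric in $X,Y$ and skew in $e,Y$, so it vanishes. Hence $b_e|_{e^\perp}=\la\theta,e\ra g$ for a vector field $\theta$. Since $t_XX\perp X$, \eqref{eq:bstar} gives $2t_XX=|X|^2\theta-\la\theta,X\ra X$. Letting both sides act on $\psi$ and cancelling $X$, we find
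\[
d\psi(X)=-\tfrac12\la\theta,X\ra\psi-\tfrac12X\cdot\theta\cdot\psi .
\]
Lemma \ref{lem:twistor} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) Torsion-free structures are Ricci-flat, so $R=W$. In dimension 8, part (4) gives $W=0$. In dimension 7, part (3) gives $R=\pm(h\wedge h)_0$ at each point. In an orthonormal eigenbasis of $h$, each $R(e_a,e_b)$ is then a multiple of $e_a\wedge e_b$. It also lies in $\g_2$, the kernel of $X\wedge Y\mapsto X\times Y$, which contains no nonzero decomposable element. So $R=0$.

(2) A simply connected 7-manifold immersed in $S^8$ is stably parallelizable, so the condition is necessary by part (1) of the theorem. Conversely, a stably parallelizable 7-manifold immerses in $\R^8$ \cite{Hirsch}, and part (2) of the theorem applies. Homotopy spheres are stably parallelizable \cite{KM}.
\end{proof}

\section{Conclusions and final remarks}\label{sec:final}

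(1) Every $\G$-structure has a distinguished conformally invariant linear lift, namely $B_0$. By Proposition \ref{prop:GC}, it is integrable exactly when $g$ is conformally flat, whatever the torsion of the structure. This parallels the result of \cite{P1}. Integrable lifts also exist on manifolds that are not conformally flat, such as the Clifford hypersurfaces $S^3\times S^4\subset S^8$.

(2) Nonlinear lifts give new examples. For $\R^4\times H^3\subset\R^{7,1}$, the tensor $k$ is $i$ times the metric of $H^3$, modulo $g$, and $\det W_L\not\equiv0$. So this manifold has two integrable lifts and no integrable linear one. The description of lifts in Theorem \ref{thm:main}(3) fails outside $M_*$. On flat $\R^7$, the lift $B_k$ with $k=c\,e^1\otimes e^1$ is integrable for every $c\in\C$.

(3) Structures of Hopf type are much more general than those in Theorem \ref{thm:main}(5). Choose $\psi_0\neq0$ and arbitrary $\psi_1,\dots,\psi_8$ in $\Sp^+$. The span of $(\psi_0,0)$ and the $(\psi_a,e_a\cdot\psi_0)$ defines, near the origin, a structure of Hopf type with $\psi=\psi_0+\sum x_a\psi_a+O(|x|^2)$. Thus every value of the intrinsic torsion occurs at a point. Linear sections of Hopf maps are known as a source of maps taking lines to circles; see Timorin \cite{Timorin}. In our setting these circles are the geodesics of $\nabla^*$.

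(4) Two questions remain open. First, in dimension 7 we obtain only the pointwise Gauss equation for nonlinear lifts outside $M_*$. We do not know whether a local conformal immersion must exist near every such point. Second, we have not classified nonlinear lifts in dimension 8. There a lift has two second fundamental forms, $b_w|_L$ and $b_{\bar w}|_L$, and the Weyl tensor no longer determines them. Does an integrable lift force $W=0$?

\end{document}
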